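\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{sublem}[lemma]{Sublemma}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\tw}{tw}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{How to untangle curves on a surface by steepest descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an exchange inequality for intersection numbers along mapping class group orbits. It implies that Whitehead's peak reduction theorem holds for surfaces, and that greedy untangling, with all moves up to a large enough complexity allowed, always follows a quasi-geodesic.
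\end{abstract}
\maketitle

\section{Introduction}

If we untangle the curve diagram of a braid greedily, always making the move which simplifies it most, do we spell out a word of nearly minimal length? Wiest \cite{W02} conjectured this for one particular set of moves, and remarked that it would reveal a new kind of convexity in mapping class groups. In \cite{W09} he asked more generally which ways of untangling are ``reasonable'', in the sense that they produce quasi-geodesics. We shall prove such a convexity property, and deduce that greedy untangling is quasi-geodesic as soon as all moves up to some fixed complexity are allowed. This holds on every orientable hyperbolic surface of finite area, and for arbitrary systems of curves, simple or not.

It is not enough that every move should simplify the diagram \cite[\S3]{W02}. Nor is it enough to pick the best move from a large set, as Section~\ref{S:example} will show. The procedures known to give quasi-geodesics are steered by extra structure, such as winding numbers \cite{W09} or train tracks \cite{Mosher,Ham2,MMS}. Those of Dynnikov and Wiest \cite{DW} and of Bell \cite{Bell} were shown to be efficient when powers of twists are counted logarithmically. For the greedy algorithm itself, Wiest \cite{W02} settled the case of three strands.

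The same convexity property has a second consequence. Whitehead \cite{Wh} proved that if a cyclic word in a free group can be shortened by an automorphism, then it can be shortened by one from a fixed finite list. For surfaces with boundary one can adjoin the boundary words and apply his theorem, as McCool \cite{McC} did, but the resulting moves need not be mapping classes. For closed surfaces, Levitt and Vogtmann \cite{LV} solved the orbit problem by other means. We shall see that Whitehead's theorem itself holds for closed surface groups; to our knowledge this is new. Our inequality is a discrete relative of Kerckhoff's convexity of length functions \cite{Ker}, and its form resembles the exchange axioms of discrete convex analysis \cite{Mur}.

We now fix our notation. Let $S$ be an oriented complete hyperbolic surface of finite area. A \emph{system} is a finite family of geodesics, each of which is closed or runs from a cusp to a cusp. They may cross themselves and each other. The intersection number $i(v,w)$ of two systems is their number of transverse crossings, which is the least possible in their homotopy classes. Coinciding geodesics are tacitly pushed slightly apart, and crossings are pushed off the boundaries of the subsurfaces that we use.

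Let $\Sigma$ be either $S$ or a connected subsurface with geodesic boundary, and let $G\le\Mod(S)$ be the group of mapping classes supported in $\Sigma$. We write $|g|$ for word length in a finite generating set of $G$. A system \emph{fills} $\Sigma$ if it crosses every simple closed geodesic in $\Sigma$, including the boundary components. Such a system has finite stabilizer in $G$. We fix two systems $\alpha$ and $\beta$ filling $\Sigma$. The \emph{length} of a system $w$ and the \emph{complexity} of an element $g$ are
\[
\ell(w)=i(w,\beta)\qquad\text{and}\qquad \|g\|=\ell(g\alpha).
\]
We call $w$ \emph{minimal} if $\ell(gw)\ge \ell(w)$ for all $g\in G$.

There are two main examples. For the first, take a disk with $n$ punctures. Let $\alpha$ consist of $n-1$ vertical arcs separating them, and $\beta$ of the $n+1$ segments of the horizontal diameter. Cap the disk off to a sphere, puncture it at the boundary endpoints of these arcs, and let $\Sigma$ be the subsurface surrounding the $n$ original punctures. Then $G=B_n$, the system $g\alpha$ is the curve diagram of $g$, and $\|g\|$ is the complexity of \cite{W02}. The only minimal diagram is $\alpha$.

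For the second, let $\Sigma=S$ be the closed surface of genus $p$, glued in the standard way from a regular $4p$-gon. The sides of the polygon join up to a system $\beta$ of closed geodesics. Then $\ell(w)$ is the total cyclic word length of $w$ in the standard generators of $\pi_1(S)$.

\section{The exchange inequality and the main results}

The convexity property says that a bounded step from $\beta$ towards $g\beta$ can always be paid for by a step back from $g\beta$, simultaneously for all curves.

\begin{theorem}\label{T:exchange}
There is a finite set $H=H^{-1}\subset G$ with the following property. For every $g\in G\setminus H$ there are $h\in H$, $g'\in G$ and $\theta>0$ such that
\begin{equation}\label{E:exchange}
i(w,h\beta)+\theta\, i(w,g'\beta)\ \le\ i(w,\beta)+\theta\, i(w,g\beta)
\qquad\text{for all systems } w,
\end{equation}
and such that $i(h\beta,g\beta)$ and $i(\beta,g'\beta)$ are both smaller than $i(\beta,g\beta)$.
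\end{theorem}

\begin{theorem}\label{T:whitehead}
Let $w$ be any system.
\begin{enumerate}
\item If $w$ is not minimal, then $\ell(hw)<\ell(w)$ for some $h\in H$.
\item If $w$ and $gw$ are minimal, then $g=h_r\cdots h_1$ with $h_j\in H$, in such a way that all the systems $h_j\cdots h_1w$ are minimal.
\end{enumerate}
\end{theorem}

We shall see that $G$ has only finitely many elements of complexity at most $R$. An \emph{$R$-relaxation} of $w$ is a sequence $w_0=w$, $w_t=s_tw_{t-1}$ built as follows. The move $s_t$ minimizes $\ell(sw_{t-1})$ among all $s$ with $\|s\|\le R$, and ties are broken in favour of the smallest $\|s\|$. The sequence stops, at $w_N$ say, when no such move decreases the length.

\begin{theorem}\label{T:qg}
There are constants $R_0$ and $K$ such that for every $R\ge R_0$ and every system $w$, each $R$-relaxation of $w$ ends at a minimal system and satisfies
\[
\sum_{a<t\le b}|s_t|\ \le\ K\,|s_b\cdots s_{a+1}|+K\qquad(0\le a\le b\le N).
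\]
Moreover, $\sum_t|s_t|\le K|g|+K$ for every $g$ such that $gw$ is minimal. If $gw=\alpha$ for some $g\in G$, then ties may be broken arbitrarily; the conclusions still hold, the last one for this $g$.
\end{theorem}

The constant $K$ depends neither on $w$ nor on $R$. In our two examples the theorems read as follows.

\begin{cor}\label{C:examples}
\begin{enumerate}
\item Fix $n$, and let $R$ be large enough. Untangle the curve diagram of a braid $g\in B_n$ by repeatedly applying a braid of complexity at most $R$ which simplifies the diagram as much as possible. Then the moves spell out a quasi-geodesic word for $g^{-1}$, of length at most $K|g|+K$.
\item For a closed orientable hyperbolic surface $S$ there is a finite subset of $\Out(\pi_1S)$ with the following property. Every tuple of conjugacy classes whose total word length is not minimal in its $\Out(\pi_1S)$-orbit is shortened by an element of this subset.
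\end{enumerate}
\end{cor}

For (2) we use that $\Out(\pi_1S)$ is the extended mapping class group. When $\Sigma=S$, the proofs of Theorems~\ref{T:exchange} and~\ref{T:whitehead} apply unchanged to that group.

\begin{proof}[Proof of Theorem~\ref{T:whitehead}, assuming Theorem~\ref{T:exchange}]
Put $f(x)=i(w,x\beta)=\ell(x^{-1}w)$.

For (1), choose $g$ with $f(g)<f(1)$ and with $i(\beta,g\beta)$ as small as possible. If $g\in H$ we are done. Otherwise the element $g'$ of Theorem~\ref{T:exchange} satisfies $f(g')\ge f(1)>f(g)$, and \eqref{E:exchange} gives $f(h)<f(1)$.

For (2), suppose that $f$ attains its minimum at $1$ and at $g\notin H$. Then $f(g')\ge f(g)$, so \eqref{E:exchange} shows that $f$ also attains its minimum at $h$. Since $i(h\beta,g\beta)<i(\beta,g\beta)$, we may replace $w$ by $h^{-1}w$ and $g$ by $h^{-1}g$, and conclude by induction.
\end{proof}

The other two theorems will be proved by studying how a sequence of systems can go to infinity. A \emph{direction} is an object of one of the following two kinds.

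\emph{First kind: a simple closed geodesic $\gamma$ with a sign.} Let $A$ be the standard closed collar of $\gamma$. The \emph{pieces} of a system are its arcs in $A$ which join the two boundary circles. A piece $x$ has a winding number $\tw(x)\in\mathbb R$ around $A$, and the sign determines which way counts as positive. Two pieces $x,y$ cross at least $|\tw(x)-\tw(y)|-1$ times. A sequence of systems $v_k$ \emph{tends to} this direction if each $v_k$ has pieces and their smallest winding number tends to $+\infty$.

\emph{Second kind: a compact minimal geodesic lamination $\Lambda$ which is not a closed curve.} Let $Y$ be the subsurface filled by $\Lambda$. Remove from $Y$ the standard open collars of its boundary and small open horoballs at its cusps. What remains is a compact surface $Y^\circ$ containing $\Lambda$ in its interior. The \emph{pieces} of a system are its maximal arcs and its closed components in $Y^\circ$. A unit vector is \emph{transverse} if it is based on $\Lambda$ and is not tangent to $\Lambda$. A sequence $v_k$ \emph{tends to} $\Lambda$ if each $v_k$ has pieces and no transverse vector is an accumulation point of vectors tangent to the $v_k$.

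For the second kind we need an observation.

\smallskip
\noindent$(*)$ \emph{Let $v_k$ tend to $\Lambda$ and let $\xi$ be a transverse vector. There are a neighbourhood $U$ of $\xi$, a number $\delta>0$ and numbers $M_k\to\infty$ such that every geodesic segment of length $\delta$ centred at a vector of $U$ crosses every piece of $v_k$ at least $M_k$ times.}
\smallskip

To see this, recall that the components of $Y\setminus\Lambda$ are ideal polygons, and crowns around boundary curves or cusps. Choose any piece $a_k$ of each $v_k$, and pass to a subsequence. If the $a_k$ are arcs, their initial vectors converge to that of a ray which leaves a collar or horoball and does not cross $\Lambda$. Collars and horoballs are convex, so this ray stays in $Y^\circ$ and runs into a spike of its crown. If the $a_k$ are closed, they accumulate on a complete geodesic which is a leaf or runs into a spike. In both cases the $a_k$ follow, for longer and longer times, a ray asymptotic to a half-leaf. Every half-leaf passes infinitely often through a small foliated box around the foot of $\xi$, and $(*)$ follows. The same description of $Y\setminus\Lambda$ shows that every piece of a fixed system crosses $\Lambda$.

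From $(*)$, and from the estimate for crossings in a collar, we obtain three facts about a sequence $v_k$ tending to a direction of either kind.
\begin{enumerate}
\item[(D1)] Suppose that each $v'_k$ has pieces, and that every piece of $v'_k$ crosses some piece of $v_k$ a uniformly bounded number of times. Then $v'_k$ tends to the same direction.
\item[(D2)] If a fixed system $c$ has pieces, then $i(v_k,c)\to\infty$.
\item[(D3)] If $v_k=g_k\nu$ for a system $\nu$ and elements $g_k\in G$, then the direction lies in $\Sigma$.
\end{enumerate}
For (D3), a direction not lying in $\Sigma$ is crossed by a closed geodesic $c$ disjoint from the interior of $\Sigma$. Then $i(g_k\nu,c)$ is constant, contradicting (D2). Note also that a system filling $\Sigma$ has pieces for every direction in $\Sigma$.

The work is contained in the next two lemmas.

\begin{lemma}\label{L:compact}
If $\nu$ fills $\Sigma$ and the $g_k\in G$ are pairwise distinct, then a subsequence of $g_k\nu$ tends to a direction in $\Sigma$.
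\end{lemma}

\begin{lemma}\label{L:key}
For every direction in $\Sigma$ there is an element $h\in G$ with the following properties.
\begin{enumerate}
\item[(a)] If $u_k$ tends to this direction, then $i(u_k,h\beta)<i(u_k,\beta)$ for all large $k$.
\item[(b)] If $g_k\in G$ and $g_k\beta$ tends to this direction, then for all large $k$ there are $g'\in G$ and $\theta>0$ such that \eqref{E:exchange} holds with $g=g_k$, and $i(\beta,g'\beta)<i(\beta,g_k\beta)$.
\end{enumerate}
\end{lemma}

We deduce the theorems first and prove the lemmas afterwards. Lemma~\ref{L:compact} and (D2) already show that only finitely many elements have complexity at most $R$.

\begin{proof}[Proof of Theorem~\ref{T:exchange}]
Exhaust $G$ by an increasing sequence of finite symmetric sets $H_k$. If the theorem fails, there are $g_k\notin H_k$ for which no $h\in H_k$ works. By Lemma~\ref{L:compact} we may suppose that $g_k\beta$ tends to a direction in $\Sigma$. Apply Lemma~\ref{L:key}, with $u_k=g_k\beta$ in part (a). It provides one element $h$ which works for all large $k$, and $h\in H_k$ for large $k$. This is a contradiction.
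\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:qg}]
We use the following known results. Fix a system $\beta_0$ of simple closed geodesics filling $S$. For $x\in\Mod(S)$, let $\pi_Y(x)$ be the projection of $x\beta_0$ to the curve graph of a subsurface $Y$, which may be $S$ or an annulus.
\begin{itemize}
\item These graphs are hyperbolic, and $G$ is undistorted in $\Mod(S)$ \cite{MM1,MM2}. For an annulus, $\pi_Y$ is given by the winding number up to bounded error.
\item Simple closed geodesics in a non-annular $Y$ converge to the point $\Lambda$ of the Gromov boundary of its curve graph if and only if they tend to $\Lambda$ in our sense \cite{Kla,Ham1}.
\item Any $x,y,z\in\Mod(S)$ have a \emph{median} $m(x,y,z)$. It is characterized up to bounded distance, and hence is coarsely equivariant, by the following property: in every $Y$, its projection is uniformly close to the three geodesics joining $\pi_Y(x)$, $\pi_Y(y)$ and $\pi_Y(z)$ \cite{BM}.
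\item There is a quasi-isometry from $\Mod(S)$ to the vertex set of a finite-dimensional CAT(0) cube complex which preserves medians up to bounded error \cite{Pet}.
\end{itemize}
Let $\rho$ be the pull-back of the graph metric of this cube complex. In a cube complex, the defect of the triangle inequality at a vertex is twice its distance to the median. Therefore, if $y$ is within bounded distance of $m(x,y,z)$, then
\begin{equation}\label{E:defect}
\rho(x,y)+\rho(y,z)\le\rho(x,z)+B,
\end{equation}
where $B\ge1$ depends only on the bound.

\smallskip
\noindent\textbf{Claim.} There is $D$ such that, if $u,v\in G$ and $m(u,1,v)$ is at distance more than $D$ from $1$, then there are $h,g'\in G$ and $\theta>0$ satisfying \eqref{E:exchange} with $g=v$, as well as
\[
i(u\alpha,h\beta)<i(u\alpha,\beta)\qquad\text{and}\qquad i(v\alpha,h\beta)<i(v\alpha,\beta).
\]

Suppose not, and take counterexamples $u_k,v_k$ whose medians $m_k$ go to infinity. By Lemma~\ref{L:compact}, applied with $\Sigma=S$, we may suppose that $m_k\beta_0$ tends to a direction. Let $Y$ be its annulus or subsurface. The point $\pi_Y(m_k)$ is close to a geodesic from $\pi_Y(1)$ to $\pi_Y(u_k)$.

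For a direction of the first kind, it follows at once that $u_k\beta_0$ tends to this direction. For a lamination $\Lambda$, recall that a curve of $\pi_Y(x)$ crosses each piece of $x\beta_0$ a bounded number of times. So $\pi_Y(m_k)$ converges to the boundary point $\Lambda$, by (D1). The Gromov product of $\pi_Y(m_k)$ and $\pi_Y(u_k)$ tends to infinity, so $\pi_Y(u_k)$ converges to $\Lambda$ as well. By (D1) again, $u_k\beta_0$ tends to $\Lambda$.

The same argument applies to $v_k\beta_0$. By (D3) the direction lies in $\Sigma$, and by (D1) the sequences $u_k\alpha$, $v_k\alpha$ and $v_k\beta$ all tend to it. Lemma~\ref{L:key} now gives a contradiction, which proves the Claim.

\smallskip
Consider an $R$-relaxation of $w$. Put $x_t=(s_t\cdots s_1)^{-1}$ and $f(x)=i(w,x\beta)$, so that $\ell(w_t)=f(x_t)$. Let $z$ be any point where $f$ attains its minimum on $G$. We show that $x_t$ is uniformly close to $m(x_{t-1},x_t,z)$.

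If it is not, the Claim applies to $u=x_t^{-1}x_{t-1}=s_t$ and $v=x_t^{-1}z$. Inequality \eqref{E:exchange} for the system $w_t$ reads
\[
f(x_th)+\theta f(x_tg')\le f(x_t)+\theta f(z).
\]
Since $f(z)$ is minimal, we get $f(x_th)\le f(x_t)$. Thus the move $h^{-1}s_t$ shortens $w_{t-1}$ at least as much as $s_t$ does. Its complexity is $i(u\alpha,h\beta)$, which is smaller than $\|s_t\|$. This contradicts the choice of $s_t$.

If $gw=\alpha$, we take $z=g^{-1}$ instead. Then $w_t=v\alpha$, and the last inequality of the Claim shows that $h^{-1}s_t$ is a strictly better move than $s_t$. So in this case the rule for ties is not needed.

By \eqref{E:defect}, there is a constant $B$, independent of $R$ and $w$, such that
\begin{equation}\label{E:progress}
\rho(x_{t-1},z)-\rho(x_t,z)\ \ge\ \rho(x_{t-1},x_t)-B .
\end{equation}
Call a step \emph{short} if $\rho(x_{t-1},x_t)<2B$. A short step has $|s_t|\le B'$ for some constant $B'$. Let $R_0$ be the largest value of $\|hs\|$ with $h\in H$ and $|s|\le B'$, and let $R\ge R_0$.

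All elements of $H$ are then allowed moves, so $w_N$ is minimal by Theorem~\ref{T:whitehead}. If the step $s_t$ is short, then all the moves $hs_t$ were available, so no element of $H$ shortens $w_t$. Hence $w_t$ is minimal and $t=N$.

For a step which is not short, the right-hand side of \eqref{E:progress} is at least $\frac12\rho(x_{t-1},x_t)$, and hence at least a fixed positive multiple of $|s_t|$. Summing over $t$ gives constants $K_1,K_2$ such that
\[
\sum_{a<t\le b}|s_t|\le K_1\bigl(\rho(x_a,z)-\rho(x_b,z)\bigr)+K_2 .
\]
The bracket is at most $\rho(x_a,x_b)$, which gives the first estimate of the theorem. For $a=0$ it is at most $\rho(1,z)$, which gives the second.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:compact}]
The systems $v_k=g_k\nu$ all have the same number of self-crossings. Their lengths outside fixed horoballs tend to infinity, because $\nu$ has finite stabilizer. After dividing by these lengths, a subsequence converges to a nonzero measured lamination $\lambda$.

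Suppose that $\lambda$ has a closed leaf $\gamma$. Components of $v_k$ lying entirely in the collar $A$ have bounded length and do not contribute to $\lambda$. So some arc of $v_k$ in $A$ winds around $A$ a number of times tending to infinity. An arc which winds $r$ times and returns to the side it came from has at least $r-1$ self-crossings. Our arc is therefore a piece. Pass to a subsequence on which its winding number has constant sign. All other pieces cross it boundedly often, so $v_k$ tends to $\gamma$ with this sign.

Otherwise, let $\Lambda$ be a minimal component of $\lambda$. Suppose that vectors tangent to the $v_k$ accumulate on a transverse vector $\xi$. A short segment through $\xi$ has positive $\lambda$-measure, so $v_k$ crosses nearby segments more and more often. This contradicts the bound on self-crossings. Hence $v_k$ tends to $\Lambda$.

In both cases the direction lies in $\Sigma$, by (D3).
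\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:key}]
We write $v=g_k\beta$. In each case we change curves only inside a subsurface and count the crossings of the result, which bounds the intersection number from above.

\smallskip
\noindent\emph{Directions of the first kind.}
Let $h$ be the Dehn twist about $\gamma$, or its inverse, which adds $1$ to all winding numbers. Apply $h^{\pm1}$ to a system and straighten its arcs in $A$, keeping their endpoints. Only the pieces change.

Let $y$ be such a piece and let $x$ be an arc or closed component of $w$ in $A$. If $x$ is not a piece, its number of crossings with $y$ depends only on the endpoints of $y$, and so does not change. If $x$ is a piece, this number is $|\lfloor d_1\rfloor-\lfloor d_0\rfloor|$. Here $d_0$ and $d_1$ are the differences between the lifted angles of $x$ and $y$ at the two boundary circles, so that $d_1-d_0=\tw(x)-\tw(y)$. The number therefore changes by exactly one. It decreases if $|\tw(x)-\tw(y)|\ge1$ and the twist moves $\tw(y)$ towards $\tw(x)$.

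Let $\beta$ have $p$ pieces, all with winding number at most $\tau-1$. For large $k$, all the $q$ pieces of $v$ have winding number at least $\tau+1$. Let $P$ be the number of pieces of $w$ with winding number at least $\tau$, and $Q$ the number of its other pieces. Then
\[
i(w,h\beta)\le i(w,\beta)+p\,(Q-P),\qquad i(w,h^{-1}v)\le i(w,v)+q\,(P-Q).
\]
Adding $p/q$ times the second inequality to the first gives \eqref{E:exchange}, with $g'=h^{-1}g_k$ and $\theta=p/q$. Taking $w=u_k$ in the first inequality gives (a), because then $Q=0<P$. Taking $w=\beta$ in the second gives the rest of (b).

\smallskip
\noindent\emph{Directions of the second kind.}
Write $\cro$ for the number of transverse crossings, or for the transverse measure of an arc. Write $\beta^\circ$ and $v^\circ$ for the families of pieces of $\beta$ and $v$.

We first choose $h$. The transverse measures on $\Lambda$ form a cone spanned by finitely many ergodic ones, and each has positive intersection with $\beta$. So there is $\kappa>0$ such that $i(\mu,\beta)\ge\kappa$ for every transverse measure $\mu$ on $\Lambda$ of hyperbolic length at least $1$.

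Let $\mu^*$ be the sum of these ergodic measures. First return to a short transversal gives a train track with one switch which carries $\mu^*$ with arbitrarily small total weight. Up to homeomorphisms of $Y^\circ$ fixing its boundary, there are only finitely many such tracks. Hence $i(h^{-1}\mu^*,\beta)$ can be made arbitrarily small with $h$ supported in $Y^\circ$. We fix such an $h$ for which
\[
i(\mu,h\beta)\le\tfrac12\, i(\mu,\beta)\qquad\text{for all transverse measures $\mu$ on $\Lambda$.}
\]
Let $\beta^h$ consist of the $h$-images of the pieces of $\beta$, straightened with their endpoints fixed. Geodesic arcs minimize transverse measure, so
\begin{equation}\label{E:shrink}
\cro(\mu,\beta^h)\le i(\mu,h\beta)\le\tfrac12\, i(\mu,\beta)=\tfrac12\cro(\mu,\beta^\circ).
\end{equation}
For every system $w$ we also have
\begin{equation}\label{E:forward}
i(w,h\beta)\le i(w,\beta)-\cro(w,\beta^\circ)+\cro(w,\beta^h).
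\end{equation}

Choose a compact set $Z$ in the interior of $Y$ whose own interior contains $Y^\circ$ and $\beta^h$. Let $L(w)$ be the hyperbolic length of the part of $w$ in $Z$. A short geodesic segment well inside $Z$ is crossed by $w$ at most a constant times $L(w)$ times.

\begin{sublem}\label{L:limit}
Let $w_k$ be systems with $L(w_k)>0$. Let $\omega_k$ be the arc length measure of $w_k$ on the unit tangent bundle, divided by $L(w_k)$. Suppose that every transverse vector has a neighbourhood $U$ with $\omega_k(U)\to0$. Then there is a transverse measure $\mu$ on $\Lambda$, of length at least $1$, such that along a subsequence
\[
\frac{\cro(w_k,\beta^\circ)}{L(w_k)}\to\cro(\mu,\beta^\circ),\qquad
\frac{\cro(w_k,\beta^h)}{L(w_k)}\to\cro(\mu,\beta^h).
\]
\end{sublem}

\begin{proof}[Proof of Sublemma~\ref{L:limit}]
By convexity of collars and horoballs, a geodesic through a given compact subset of the interior of $Y$ reaches $Y^\circ$ in bounded time, forwards or backwards. It then spends a definite time in $Z$. So the $\omega_k$ are bounded over such compact sets, and a subsequence converges over the interior of $Y$ to a Radon measure $\omega$. This measure has mass at least $1$ over $Z$. It is invariant under the geodesic flow as long as the flow stays in the interior of $Y$, and its support contains no transverse vector.

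A vector in the support which is not tangent to $\Lambda$ therefore generates a geodesic in a polygon or a crown. At least one end of this geodesic runs into a spike, and so stays in $Z$ from some time on and approaches $\Lambda$. Such vectors are not recurrent. Since $\omega$ is finite over $Z$, they have measure zero by Poincar\'e recurrence.

Thus $\omega$ is the length measure of a transverse measure $\mu$ on $\Lambda$. The arcs and curves of $\beta^\circ$ and $\beta^h$ are transverse to $\Lambda$ and have no endpoints on it, so the normalized crossing numbers converge.
\end{proof}

A sequence $u_k$ tending to $\Lambda$ satisfies the hypothesis of the sublemma. By \eqref{E:shrink} it follows that $\cro(u_k,\beta^h)<\cro(u_k,\beta^\circ)$ for large $k$, and \eqref{E:forward} gives (a).

For (b) we construct the step back from $v$. The pieces of $v$ have a bounded total number of crossings, and only boundedly many of them are closed. The arcs which are involved in no crossing fall into boundedly many parallelism classes. Keep one arc from each class, together with all the remaining pieces. This gives a graph in $Y^\circ$ with a bounded number of edges.

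Up to orientation-preserving homeomorphisms of $Y^\circ$ which preserve each boundary component, there are finitely many such graphs. Take a homeomorphism carrying ours to one of finitely many models, and correct it near $\partial Y^\circ$ so that it fixes the boundary pointwise. The correction adds only bounded paths along the boundary, and so does passing from an arc to a parallel one. We obtain $\phi\in G$, supported in $Y^\circ$, which takes every piece of $v$ to a path that is homotopic, with endpoints fixed, to one of bounded length in $Y^\circ$.

Let $n_k$ be the number of pieces of $v$. There is then a constant $C>0$, independent of $k$ and $w$, such that
\begin{equation}\label{E:back}
i(w,\phi v)\le i(w,v)-\cro(w,v^\circ)+Cn_kL(w).
\end{equation}
We put $g'=\phi g_k$. Since $\beta$ crosses $\Lambda$, observation $(*)$ gives $\cro(\beta,v^\circ)/n_k\to\infty$. Taking $w=\beta$ in \eqref{E:back}, we get $i(\beta,g'\beta)<i(\beta,g_k\beta)$ for large $k$.

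Put $\epsilon=\kappa/(4C)$. We assert that for all large $k$ and all systems $w$,
\begin{equation}\label{E:balance}
\cro(w,\beta^h)+\epsilon CL(w)\ \le\ \cro(w,\beta^\circ)+\frac{\epsilon}{n_k}\cro(w,v^\circ).
\end{equation}
Suppose that this fails for systems $w_k$, with $k$ in an infinite set. Then $L(w_k)>0$. The left-hand side is at most a constant times $L(w_k)$, and hence so is $\cro(w_k,v^\circ)/n_k$. On the other hand, for $U$, $\delta$ and $M_k$ as in $(*)$ we have
\[
\cro(w_k,v^\circ)\ \ge\ n_kM_k\,\omega_k(U)\,L(w_k)/\delta .
\]
So $\omega_k(U)\to0$, and Sublemma~\ref{L:limit} applies. Dividing the failed inequality by $L(w_k)$ and passing to the limit, we find
\[
\cro(\mu,\beta^h)+\kappa/4\ \ge\ \cro(\mu,\beta^\circ).
\]
This is impossible, by \eqref{E:shrink} and because $\cro(\mu,\beta^\circ)\ge\kappa$. Thus \eqref{E:balance} holds.

Finally, add $\theta=\epsilon/n_k$ times \eqref{E:back} to \eqref{E:forward}, and use \eqref{E:balance}. The result is \eqref{E:exchange}.
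\end{proof}

\section{Is every large set of moves reasonable?}\label{S:example}

The proof of Theorem~\ref{T:qg} uses two properties of the set of allowed moves. It contains a certain finite set, and together with any move it contains all simpler ones. The second property cannot be dropped. Without it, a move may undo twisting about one curve at the price of twice as much twisting about a less costly curve, and this can happen over and over.

Let $\Sigma=S$ be the sphere with five punctures. Take the usual pentagon of simple closed curves $\gamma_j$, with indices read modulo $5$, so that $i(\gamma_j,\gamma_{j+1})=0$ and $i(\gamma_j,\gamma_{j+2})=2$. Let $\alpha=\beta$ be their union, and let $T_j$ be the Dehn twist about $\gamma_j$. Products of such twists were used for another purpose in \cite{LLR}.

\begin{prop}\label{P:example}
Every finite subset of $\Mod(S)$ is contained in a finite symmetric generating set with the following property. For each $J\ge1$ there is a diagram $g\alpha$ with $|g|=O(J)$ on which steepest descent, using the moves of this set, takes at least $2^{J-1}$ steps.
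\end{prop}

\begin{proof}
We have $\ell(\gamma_j)=4$. Any other simple closed geodesic crosses at least four of the $\gamma_j$, so no simple closed geodesic has length less than $4$. We use the following estimate \cite[Proposition 3.4]{FM}. For systems $v,b$ made of simple closed curves, and for $N,M$ both nonnegative or both nonpositive,
\begin{equation}\label{E:twist}
\bigl|\,i(T_j^NT_{j+1}^Mv,b)-|N|\,i(v,\gamma_j)\,i(\gamma_j,b)-|M|\,i(v,\gamma_{j+1})\,i(\gamma_{j+1},b)\bigr|\le i(v,b).
\end{equation}

Enlarge the given set to a finite symmetric generating set $\mathcal S_0$. Choose $C\ge1$ such that $\ell(sc)\le C\ell(c)$ for all $s\in\mathcal S_0$ and all simple closed curves $c$. Fix an integer $a\ge C+20$, and add to $\mathcal S_0$ the five elements $X_j=T_j^{-a}T_{j+1}^{2a}$ and their inverses.

Put $v_{J+1}=T_{J+1}^a\beta$, and $v_j=T_j^{e_j}v_{j+1}$ for $j=J,\dots,0$. The exponents $e_j$ will be multiples of $a$. Let $m_j=i(\gamma_j,v_{j+1})$. Since $T_j$ fixes $\gamma_{j-1}$, we also have $m_{j-1}=i(\gamma_{j-1},v_{j+1})$. We arrange that
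\begin{equation}\label{E:scales}
a\,m_j\le m_{j-1}\le4a\,m_j\qquad\text{and}\qquad \ell(v_{j+1})\le4m_{j-1}.
\end{equation}
This holds for $j=J$, because $m_J=4$, $|m_{J-1}-8a|\le4$ and $\ell(v_{J+1})\le16a+20$. Given \eqref{E:scales} for some $j$, choose $e_j$ with $a\,m_{j-1}\le e_jm_j\le\frac32a\,m_{j-1}$. Then $a^2\le e_j\le6a^2$. By \eqref{E:twist},
\[
|m_{j-2}-2e_jm_j|\le4m_{j-1}\qquad\text{and}\qquad\ell(v_j)\le4e_jm_j+4m_{j-1},
\]
which gives \eqref{E:scales} for $j-1$. Thus $v_0=g\alpha$ with $|g|=O(J)$.

Now let $w=T_j^NT_{j+1}^Mv_{j+2}$, where $0\le j<J$, $N\ge a$ and $M\ge a^2$. We show that $X_j$ is the unique best move. Put $E=4(Nm_j+Mm_{j+1})$. By \eqref{E:twist} and \eqref{E:scales},
\[
\ell(X_jw)\le E-(4a-12)m_j,\qquad \ell(w)\ge E-4m_j,\qquad \ell(X_j^{-1}w)\ge E.
\]
For any $s$, inequality \eqref{E:twist} with $b=s^{-1}\beta$ gives
\[
\ell(sw)\ge Nm_j\,\ell(s\gamma_j)+Mm_{j+1}\,\ell(s\gamma_{j+1})-\ell(sv_{j+2}).
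\]
If $s\in\mathcal S_0$, the right-hand side is at least $E-4Cm_j$.

It remains to consider $s=X_r^{\pm1}$ with $r\not\equiv j \pmod 5$. Applying \eqref{E:twist} to one twist at a time, we see that $s$ multiplies lengths by at most $9a$. We also see that it takes $\gamma_j$ or $\gamma_{j+1}$ to a curve of length at least $8a-4$, because one of them crosses $\gamma_r$ or $\gamma_{r+1}$. Both $Nm_j$ and $Mm_{j+1}$ are at least $a\,m_j/4$. Hence
\[
\ell(sw)\ge E+(2a^2-38a)m_j\ge E.
\]

So $X_j$ is chosen, and it replaces $(N,M)$ by $(N-a,M+2a)$. Starting from $v_0$, the descent therefore applies each $X_j$ in turn, $N_j/a$ times, where $N_0=e_0$ and $N_{j+1}=2N_j+e_{j+1}$. Since $N_{J-1}\ge2^{J-1}a$, the proposition follows.
\end{proof}

\section{Outlook}

Theorem~\ref{T:qg} and Proposition~\ref{P:example} give one answer to the question of \cite{W09} for greedy strategies. A large set of moves is reasonable if it contains all moves simpler than those it already has, and size alone does not suffice.

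Our results have two limitations. First, the set $H$ and the threshold $R_0$ come from compactness arguments and are not explicit. We therefore make no claim about small sets of moves, such as the semicircular moves of \cite{W02}. Secondly, the normal forms of Bressaud \cite{Bre} and of Dynnikov and Wiest \cite{DW}, and the one studied by Jug\'e \cite{Juge}, are not steepest descents, and Theorem~\ref{T:qg} does not apply to them.

\begin{question}
{\rm Can one write down an explicit set $H$ for closed surface groups, as Whitehead did for free groups? For braid groups, is steepest descent with the Garside generators and their inverses quasi-geodesic?}
\end{question}

\begin{question}
{\rm Theorem~\ref{T:whitehead} holds for $\Out(F_n)$ by Whitehead's work, but our proof of Theorem~\ref{T:qg} relies on medians. For which subgroups of $\Out(F_n)$ is steepest descent of word length quasi-geodesic?}
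\end{question}

\end{document}
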